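# A short proof that conjugacy stability of parabolic subgroups is decidable in every Artin group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cumplido proved that conjugacy stability of parabolic subgroups is decidable in Artin groups satisfying three structural hypotheses. We give a short proof that needs none of them and uses only textbook facts about Coxeter groups. We show that $A_X$ is conjugacy stable exactly when tuples of elements of $X$ that are conjugate in the Coxeter group $W$ are already conjugate in $W_X$.

## 1. Introduction

Let $(m_{st})$ be a Coxeter matrix on a finite set $S$, with Coxeter group $W$. The Artin group $A$ has generators $\sigma_s$ ($s\in S$) and the *braid relations*
$$\sigma_s\sigma_t\sigma_s\cdots=\sigma_t\sigma_s\sigma_t\cdots\qquad(s\ne t,\ m_{st}<\infty),$$
with $m_{st}$ factors on each side. Write $a\mapsto\bar a$ for the homomorphism $A\to W$ sending $\sigma_s$ to $s$.

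For $X\subseteq S$, let $A_X$ and $W_X$ be the subgroups generated by the corresponding generators. A *parabolic subgroup* of $A$ is a subgroup $P=gA_Xg^{-1}$. It is *conjugacy stable* if any two elements of $P$ that are conjugate in $A$ are conjugate in $P$.

A *list in $X$* is a tuple of distinct elements of $X$. Lists $(s_1,\dots,s_k)$ and $(t_1,\dots,t_k)$ are *conjugate in* a subgroup $H\le W$ if a single $w\in H$ satisfies $ws_iw^{-1}=t_i$ for all $i$.

**Theorem 1.** *In any Artin group $A$, the subgroup $A_X$ is conjugacy stable if and only if*

> **(C)** *any two lists in $X$ that are conjugate in $W$ are conjugate in $W_X$.*

**Theorem 2.** *There is an algorithm which, given a Coxeter matrix and a parabolic subgroup $P=gA_Xg^{-1}$ of its Artin group, decides whether $P$ is conjugacy stable.*

### Previous results

Conjugacy stability was settled for the standard inclusions of braid groups by González-Meneses [GM] and in spherical type by Calvez, Cisneros de la Cruz and Cumplido [CCC]. Large type is due to Cumplido, Martin and Vaskou [CMV], and the $(2,2)$-free two-dimensional case to Blufstein [Bl]. Condition (C) is the Coxeter group analogue of Property $\star$ of [CCC], which is shown there to imply stability in spherical type.

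The general result is Cumplido's [Cu, Theorem A]. It gives the conclusion of Theorem 2 when $A$ is standardisable, $A$ has the ribbon property, and every element of $A$ has a parabolic closure. Besides these hypotheses, its proof uses:

- Garside-theoretic results on parabolic closures;
- Paris's theorem on conjugate standard parabolic subgroups [Pa];
- a type-by-type analysis of ribbons, with separate arguments and subroutines for $D_4$ and $D_{2k}$.

Blufstein and Paris [BP] have since proved that every Artin group is standardisable. A recent preprint [OA] establishes parabolic closures in general, by means of a categorical action. I know of no general proof of the ribbon property.

Our main tool is the retraction of $A$ onto $A_X$, due to Godelle and Paris [GP] and Charney and Paris [CP], and made explicit in [BP, Go]. Digne, Godelle and Michel [DGM] applied it to shortest elements of conjugacy classes. They showed that a class meeting $A_X$ has a shortest element in $A_X$, and that the supports of its shortest elements are conjugate in $W$. They deduced a partial solution of the conjugacy problem. Our Section 4 rests on the same idea.

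### What is new

We prove Cumplido's theorem without its three hypotheses and without the three ingredients listed above. To my knowledge, Theorems 1 and 2 have not been stated before for all Artin groups. The proof has three steps.

1. The retraction either erases or renames each letter of a word. On a suitably chosen shortest word it can only rename. Hence (C) is sufficient.
2. The conjugacy class of the single element $\sigma_{s_1}^2\sigma_{s_2}^4\cdots\sigma_{s_k}^{2k}$ determines that of the list $(s_1,\dots,s_k)$. Hence (C) is necessary, with no exceptional types.
3. Condition (C) is a finite check, by a classical lemma of Deodhar.

The retraction and Deodhar's lemma are known, but we prove both in the form needed. No theorem about Artin groups is quoted.

## 2. Facts about Coxeter groups

We use the following standard facts; see [Bo, Ch. IV–V] or [BB, Ch. 1–4]. Let $\ell$ be the length function of $W$.

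**(F1)** The exchange condition holds, and $st$ has order $m_{st}$. The pair $(W_X,X)$ is a Coxeter system whose length function is the restriction of $\ell$. Each coset $W_Xw$ has a unique shortest element $d$. It is characterised by $\ell(pd)>\ell(d)$ for all $p\in X$, and it satisfies $\ell(ud)=\ell(u)+\ell(d)$ for all $u\in W_X$. The symmetric statements hold for cosets $wW_X$.

**(F2)** Any two reduced words for $w\in W$ are related by braid relations. So if $w=s_1\cdots s_n$ is reduced, then $\sigma_w:=\sigma_{s_1}\cdots\sigma_{s_n}$ depends only on $w$. If $w\in W_X$, then $\sigma_w\in A_X$.

**(F3)** (Used only in Section 6.) The group $W$ acts faithfully on the real vector space with basis $(\alpha_s)_{s\in S}$ by $s\beta=\beta-2B(\alpha_s,\beta)\alpha_s$. This action preserves the bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Every *root* $w\alpha_s$ is positive or negative, meaning that its coefficients are all $\ge0$ or all $\le 0$. An element $w$ makes exactly $\ell(w)$ positive roots negative, and $w\alpha_t$ is negative if and only if $\ell(wt)<\ell(w)$.

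Conjugation of generators lifts from $W$ to $A$, as is well known.

**Lemma 3.** *If $s,t\in S$ and $wsw^{-1}=t$, then $\sigma_w\sigma_s=\sigma_t\sigma_w$.*

*Proof.* Put $u=ws=tw$. If $\ell(u)>\ell(w)$, both sides equal $\sigma_u$. Otherwise $\sigma_w=\sigma_u\sigma_s=\sigma_t\sigma_u$, and both sides equal $\sigma_t\sigma_u\sigma_s$. ∎

## 3. The retraction as an action

Fix $X\subseteq S$, and let $D$ be the set of shortest elements of the cosets $W_Xw$. For $d\in D$ and $s\in S$, exactly one of the following holds:
$$ds\in D,\qquad\text{or}\qquad ds=pd\ \text{ for some }p\in X.$$
Indeed, suppose $ds\notin D$. Then some $p\in X$ satisfies $\ell(ds)>\ell(pds)\ge\ell(pd)-1=\ell(d)$. So a reduced word for $d$ followed by $s$ is reduced, and by the exchange condition $pds$ is obtained from it by deleting one letter. Since $\ell(pd)>\ell(d)$, that letter is the final $s$. Thus $pds=d$.

For $(a,d)\in A_X\times D$, $s\in S$ and $\varepsilon=\pm1$, define
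$$
(a,d)\cdot\sigma_s^{\varepsilon}=
\begin{cases}
(a,\ ds)&\text{if }ds\in D,\\
(a\sigma_p^{\varepsilon},\ d)&\text{if }ds=pd,\ p\in X.
\end{cases}\tag{1}
$$
In the second case we say that the letter $\sigma_p^\varepsilon$ is *output*.

**Lemma 4.** *Formula (1) defines a right action of $A$ on $A_X\times D$. It commutes with left multiplication by $A_X$ on the first coordinate, and $(1,1)\cdot x=(x,1)$ for all $x\in A_X$.*

*Proof.* The maps assigned to $\sigma_s$ and $\sigma_s^{-1}$ are mutually inverse, and the last sentence of the lemma is immediate from (1). It remains to check the braid relation for $s\ne t$ with $m=m_{st}<\infty$.

Let its two sides send $(a,d)$ to $(ab_1,d_1)$ and $(ab_2,d_2)$. Under the map $(a,d)\mapsto\bar a d$, formula (1) becomes right multiplication by $s$ in $W$. Hence $\bar b_1d_1=\bar b_2d_2$, which gives $d_1=d_2$ and $\bar b_1=\bar b_2$. We must show that $b_1=b_2$.

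Draw a graph with vertex set $D$. For $e\in D$ and $r\in\{s,t\}$, join $e$ to $er$ by an $r$-edge if $er\in D$. If instead $er=pe$, attach to $e$ an $r$-loop labelled $p$. The two sides of the relation trace the two walks of length $m$ from $d$ that alternate between $s$ and $t$. Their outputs $b_1,b_2$ record the labels of the loops traversed.

The component of $d$ is finite, being an orbit of $\langle s,t\rangle$ on $W_X\backslash W$. Each vertex meets exactly one $s$-edge or $s$-loop, and exactly one $t$-edge or $t$-loop. If the component has no loops, then $b_1=b_2=1$. Otherwise it is a path with $n\ge1$ vertices and a loop at each end. Call their labels $p$ and $q$; when $n=1$, both loops are at the same vertex.

An alternating walk goes back and forth along this path, traversing a loop at every $n$th step. It first returns to its starting vertex, with the same letter to be read next, after $2n$ steps. Since $(st)^m=1$, we get $m=kn$ for some integer $k$. Our two walks set off in opposite directions, so up to order
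$$b_1=\sigma_p\sigma_q\sigma_p\cdots,\qquad b_2=\sigma_q\sigma_p\sigma_q\cdots\qquad(k\text{ factors each}).$$
Now $\bar b_1=\bar b_2$ says that $(pq)^k=1$, so $m_{pq}$ divides $k$ (here $m_{pp}=1$). Cut both words into blocks of length $m_{pq}$. All these blocks are equal in $A$, so $b_1=b_2$. ∎

## 4. Condition (C) is sufficient

Suppose that $x\in A_X$ and $xg=gy$ with $g,y\in A$. Put $(h,d)=(1,1)\cdot g$. By Lemma 4,
$$(h,d)\cdot y=(1,1)\cdot gy=(1,1)\cdot xg=(x,1)\cdot g=(xh,d).$$
Therefore
$$(1,d)\cdot y=(h^{-1}xh,\ d)\qquad\text{with }h\in A_X,\ d\in D.\tag{2}$$

Now assume (C), and let $x,y\in A_X$ be conjugate in $A$. Among all words in the letters $\sigma_s^{\pm1}$ ($s\in X$) that represent an $A_X$-conjugate of $x$ or of $y$, choose a shortest one. After conjugating in $A_X$, and exchanging $x$ and $y$ if necessary, we may assume that it represents $y$:
$$y=\sigma_{s_1}^{\varepsilon_1}\cdots\sigma_{s_n}^{\varepsilon_n},\qquad s_i\in X.$$

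Take $h,d$ as in (2), and compute $(1,d)\cdot y$ letter by letter. Each step outputs at most one letter, and the whole output represents $h^{-1}xh$. By the minimality of $n$, every step outputs a letter. So the second case of (1) always applies, and the second coordinate stays equal to $d$ throughout. This means that
$$p_i:=ds_id^{-1}\in X\ \text{ for all }i,\qquad h^{-1}xh=\sigma_{p_1}^{\varepsilon_1}\cdots\sigma_{p_n}^{\varepsilon_n}.$$
Apply (C) to the list of the distinct $s_i$ and its conjugate by $d$. We obtain $v\in W_X$ with $vs_iv^{-1}=p_i$ for all $i$. By Lemma 3, $\sigma_vy\sigma_v^{-1}=h^{-1}xh$. Since $\sigma_v,h\in A_X$, the elements $x$ and $y$ are conjugate in $A_X$. ∎

## 5. Condition (C) is necessary

We use the standard analogue of the linking numbers of a braid, which goes back to Tits [Ti]. Let $M$ be the free abelian group with basis $(e_r)$, where $r$ runs over the conjugates in $W$ of elements of $S$. Let $W$ act on $M$ by $we_r=e_{wrw^{-1}}$. Then
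$$\lambda\colon A\to M\rtimes W,\qquad\lambda(\sigma_s)=(e_s,s)$$
is a homomorphism. Indeed, the two sides of a braid relation of length $m$ have $M$-components
$$\sum_{j=0}^{m-1}e_{(st)^js}\qquad\text{and}\qquad\sum_{j=0}^{m-1}e_{(ts)^jt},$$
and these agree because $(ts)^jt=(st)^{m-1-j}s$. Note that $\lambda(\sigma_s^2)=(2e_s,1)$.

Assume that $A_X$ is conjugacy stable. Let $(s_1,\dots,s_k)$ and $(t_1,\dots,t_k)$ be lists in $X$ that are conjugate in $W$. We tell their entries apart by unequal exponents, a device also found in [CCC, Cu]. Put
$$x=\sigma_{s_1}^2\sigma_{s_2}^4\cdots\sigma_{s_k}^{2k},\qquad y=\sigma_{t_1}^2\sigma_{t_2}^4\cdots\sigma_{t_k}^{2k}.$$
By Lemma 3, $x$ and $y$ are conjugate in $A$. So $y=hxh^{-1}$ for some $h\in A_X$. Applying $\lambda$ and writing $v=\bar h\in W_X$, we get
$$\sum_{i=1}^k2i\,e_{t_i}=\sum_{i=1}^k2i\,e_{vs_iv^{-1}}.$$
On each side exactly one basis vector has coefficient $2i$. Hence $t_i=vs_iv^{-1}$ for all $i$. This proves (C) and completes the proof of Theorem 1. ∎

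## 6. Deciding condition (C)

Call $K\subseteq S$ *spherical* if $W_K$ is finite. A *move* on a list $L$ in $S$ is the following operation. Choose a spherical $K$ such that every entry of $L$ outside $K$ commutes with every element of $K$. Choose $u\in W_K$ that conjugates each entry of $L$ lying in $K$ to an element of $K$. Replace $L$ by $uLu^{-1}$, which is again a list in $S$.

The next lemma is a form of a result of Deodhar [De]; see also [BH].

**Lemma 5.** *Two lists in $S$ are conjugate in $W$ if and only if they are connected by a sequence of moves.*

*Proof.* Moves are conjugations. Conversely, let $L$ and $wLw^{-1}$ be lists in $S$. We use induction on $\ell(w)$, the case $w=1$ being trivial.

Let $I$ be the set of entries of $L$, and write $s'=wsw^{-1}\in S$ for $s\in I$. Choose $t\in S$ with $\ell(wt)<\ell(w)$. Let $K$ be the component of $t$ in the graph on $I\cup\{t\}$ in which $r,s$ are adjacent when $m_{rs}\ge3$. The elements of $I\setminus K$ commute with those of $K$.

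Write $w=zu$, with $u\in W_K$ and $z$ shortest in $wW_K$. Then $\ell(z)\le\ell(wt)<\ell(w)$. For $s\in I\cap K$ we have $z(usu^{-1})=s'z$, so
$$\ell(z)+\ell(usu^{-1})\le\ell(z)+1,$$
and hence $usu^{-1}\in K$. If $K$ is spherical, then $L\mapsto uLu^{-1}$ is a move, and induction applied to $z$ finishes the proof.

It remains to show that $K$ is spherical. Let $V_K$ be the span of the $\alpha_s$ with $s\in K$, and let $\Phi_K^+\subseteq V_K$ be the set of positive roots of $(W_K,K)$. We know that $w\alpha_t$ is negative and that $w\alpha_s=\pm\alpha_{s'}$ for $s\in I$.

*Case $t\in I$.* For adjacent $r,s\in K$ we have $B(w\alpha_r,w\alpha_s)<0$ and $B(\alpha_{r'},\alpha_{s'})\le0$. So $w\alpha_r$ and $w\alpha_s$ have the same sign. As $K$ is connected, $w$ makes all of $\Phi_K^+$ negative. Thus $\Phi_K^+$ is finite, lengths in $W_K$ are bounded, and $W_K$ is finite.

*Case $t\notin I$.* Put $J=K\setminus\{t\}$, and let $\Psi$ be the set of roots in $\Phi_K^+$ with positive $\alpha_t$-coefficient. By linear independence, $w\alpha_t$ is not in the span of the $\alpha_{s'}$ ($s\in I$). So it has a negative coefficient at some other basis vector. The same is then true of $w\beta$ for every $\beta\in\Psi$. Thus $w$ makes all of $\Psi$ negative, and $\Psi$ is finite.

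The group $W_J$ does not change $\alpha_t$-coefficients, so it permutes $\Psi$. The span of $\Psi$ contains $\alpha_t$. If it contains $\alpha_r$, and $s\in J$ is adjacent to $r$, then it contains $s\alpha_r-\alpha_r$, a nonzero multiple of $\alpha_s$. By connectedness, $\Psi$ spans $V_K$. Since $W_J$ acts faithfully on $V_K$, it is finite.

Finally, an element $c\in W_K$ that is shortest in $cW_J$ keeps every $\alpha_s$ ($s\in J$) positive. So the roots of $\Phi_K^+$ that it makes negative all lie in $\Psi$, and $\ell(c)\le|\Psi|$. Hence $W_J$ has finite index in $W_K$, and $W_K$ is finite. ∎

**Proof of Theorem 2.** Conjugacy stability is invariant under automorphisms of $A$, so we may take $P=A_X$. There are finitely many lists in $S$, and all moves can be computed. Indeed, the spherical subsets $K$ are recognised from the Coxeter matrix by Coxeter's classification, and each move is a calculation in a finite group $W_K$. The algorithm is as follows.

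1. Build the finite graph $G_S$ whose vertices are the lists in $S$ and whose edges are the moves.
2. Build the graph $G_X$ in the same way for the Coxeter system $(W_X,X)$.
3. Answer "stable" if and only if any two lists in $X$ that are connected in $G_S$ are connected in $G_X$.

By Lemma 5, applied to $W$ and to $W_X$, step 3 tests condition (C). By Theorem 1, the answer is correct. ∎

When the answer is negative, Section 5 gives two explicit positive elements of $A_X$ that are conjugate in $A$ but not in $A_X$.

## 7. Two complements

Neither of these is needed for Theorems 1 and 2.

**Large type.** Suppose that $m_{st}\ge3$ for all $s\neq t$. Then spherical sets have at most two elements, and in a nontrivial move $K$ contains every entry of the list. So every nontrivial move on a list in $X$ with at least two entries has $K\subseteq X$. Lists with one entry move from $s$ to $t\ne s$ exactly when $m_{st}$ is odd. Hence $A_X$ is stable if and only if any two elements of $X$ joined by an odd-labelled path in $S$ are joined by such a path in $X$. This recovers the classification in [CMV].

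**Quasi-stability.** Cumplido calls $P$ *conjugacy quasi-stable* if the defining condition for stability holds for those elements of $P$ that lie in a conjugate of some $A_Y$ with $Y$ spherical. She proves that this is decidable in FC type [Cu, Theorem B]. Our argument decides it in every Artin group.

**Proposition 6.** *The subgroup $A_X$ is conjugacy quasi-stable if and only if (C) holds for lists whose entries form a spherical set. In particular, quasi-stability is decidable.*

*Proof.* Necessity is proved exactly as in Section 5, and decidability as in Section 6.

For sufficiency, call a word *spherical* if the set $Y$ of generators occurring in it is spherical. We claim that the output of such a word, read from any $(1,d)$, is spherical. Let $d_0$ be the shortest element of $W_XdW_Y$. Every element of this double coset can be written as $vd_0u$ with $v\in W_X$, $u\in W_Y$ and lengths adding [Bo, Ch. IV, §1, Exercise 3]. So its elements in $D$ lie in $d_0W_Y$. These include all second coordinates met while reading the word. Every output letter $\sigma_p^{\pm1}$ therefore has $p$ in the finite group $d_0W_Yd_0^{-1}$, which proves the claim.

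By the claim and (2), an element of $A_X$ that is conjugate in $A$ to a spherical word is conjugate in $A_X$ to a spherical word over $X$. Now repeat Section 4, choosing the shortest word among spherical words only. Its output is again spherical, so the minimality argument applies unchanged, and (C) is used only for a list whose entries form a spherical set. ∎

## References

- **[BB]** A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.
- **[BH]** B. Brink, R. B. Howlett, *Normalizers of parabolic subgroups in Coxeter groups*, Invent. Math. 136 (1999).
- **[Bl]** M. A. Blufstein, *Parabolic subgroups of two-dimensional Artin groups and systolic-by-function complexes*, arXiv:2108.04929.
- **[Bo]** N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.
- **[BP]** M. A. Blufstein, L. Paris, *Parabolic subgroups inside parabolic subgroups of Artin groups*, Proc. Amer. Math. Soc. 151 (2023); arXiv:2204.05142.
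- **[CCC]** M. Calvez, B. A. Cisneros de la Cruz, M. Cumplido, *Conjugacy stability of parabolic subgroups of Artin–Tits groups of spherical type*, J. Algebra 556 (2020); arXiv:1807.07198.
- **[CMV]** M. Cumplido, A. Martin, N. Vaskou, *Parabolic subgroups of large-type Artin groups*, arXiv:2012.02693.
- **[CP]** R. Charney, L. Paris, *Convexity of parabolic subgroups in Artin groups*, Bull. London Math. Soc. 46 (2014); arXiv:1401.7634.
- **[Cu]** M. Cumplido, *The conjugacy stability problem for parabolic subgroups in Artin groups*, arXiv:2107.13372.
- **[De]** V. V. Deodhar, *On the root system of a Coxeter group*, Comm. Algebra 10 (1982).
- **[DGM]** F. Digne, E. Godelle, J. Michel, *Retraction to a parabolic subgroup and applications*, arXiv:2407.07459.
- **[GM]** J. González-Meneses, *Geometric embeddings of braid groups do not merge conjugacy classes*, Bol. Soc. Mat. Mex. 20 (2014).
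- **[Go]** E. Godelle, *On parabolic subgroups of Artin–Tits groups*, J. Algebra 632 (2023).
- **[GP]** E. Godelle, L. Paris, *$K(\pi,1)$ and word problems for infinite type Artin–Tits groups, and applications to virtual braid groups*, Math. Z. 272 (2012).
- **[OA]** OpenAI, *Parabolic intersections in Artin groups*, preprint, 23 September 2026, github.com/openai/math.
- **[Pa]** L. Paris, *Parabolic subgroups of Artin groups*, J. Algebra 196 (1997).
- **[Ti]** J. Tits, *Normalisateurs de tores I. Groupes de Coxeter étendus*, J. Algebra 4 (1966).
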